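\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\kk}{\Bbbk}
\newcommand{\HH}{\mathrm H}
\newcommand{\hH}{\widehat{\mathrm H}}
\newcommand{\TT}{\mathbb T}
\newcommand{\sM}{\mathcal M}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sR}{\mathcal R}
\newcommand{\sS}{\mathcal S}
\newcommand{\ua}{{\underline\alpha}}
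\newcommand{\ub}{{\underline\beta}}
\newcommand{\ug}{{\underline\gamma}}
\newcommand{\tC}{\widetilde{Coh}}
\newcommand{\bb}{\mathbf b}
\newcommand{\lz}{\langle z\rangle}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Seq}{\mathrm{Seq}}

\begin{document}

\title[KLR-Schur algebras of curves]{KLR-Schur algebras of coherent sheaves on a curve:\\ PBW expansions and faithfulness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Schur and KLR algebras attached to the stacks of coherent sheaves on a smooth projective curve of arbitrary genus, with coefficients in $\Z$ or in any field. We prove that every element is the sum of a unique convergent series of PBW elements, and that the polynomial representation is faithful. For the projective line and rational coefficients, the first statement sharpens the basis theorem of Schiffmann and Yang, and the second proves their conjecture. As applications, we compute the center of the Schur algebra and describe it as a closed algebra of operators.
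\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Motivation}
The KLR algebra of a quiver \cite{KL,Rou} is a convolution algebra in the Borel--Moore homology of a stack of representations with two complete flags \cite{VV}. With partial flags one obtains quiver Schur algebras \cite{SW,Prz}. Most computations in these algebras rest on two facts: there is a basis governed by the relative position of the flags, and there is a faithful action on a sum of polynomial rings.

The same construction makes sense for coherent sheaves on a curve. For torsion sheaves and coefficients of characteristic zero, both facts were proved by Maksimau and Minets \cite{MM}, who also studied the integral form for $\P^1$. Schiffmann and Yang \cite{SY} took up sheaves of positive rank, on $\P^1$ and with rational coefficients. The stacks are then no longer quasi-compact, and the algebra carries a nontrivial topology. They compared this algebra with the Schur algebras of the Kronecker quiver, and constructed PBW elements which are linearly independent and span a dense subspace \cite[Theorem 4.4]{SY}. They conjectured that the polynomial representation is faithful \cite[Conjecture 3.6]{SY}. The purpose of this paper is to establish both facts in every rank, genus and characteristic.

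\subsection{Main results}
Let $X$ be a smooth connected projective complex curve, and let the coefficient ring $\kk$ be $\Z$ or a field. Fix a class $\alpha=(\text{rank},\text{degree})$. For a composition $\ua$ of $\alpha$, let $\tC_\ua$ be the stack of sheaves with a flag of type $\ua$. The Steinberg stacks, the Schur algebra and its polynomial representation are
\[
Z_{\ua,\ua'}=\tC_\ua\times_{Coh_\alpha}\tC_{\ua'},\qquad
A_\alpha=\bigoplus_{\ua,\ua'}\HH_*(Z_{\ua,\ua'}),\qquad
P_\alpha=\bigoplus_\ua\HH^*(\tC_\ua).
\]
The KLR algebra $\sR_\alpha$ is the sum of the blocks for which all parts of $\ua$ and $\ua'$ have rank one or equal $(0,1)$.

The relative positions of two flags are indexed by a set $W(\ua,\ua')$ of matrices $w=(w_{ij})$ of classes, which is infinite in general. Let $d_w$ be the dimension of the cell of type $w$, and put $\Lambda_w=\HH^*(\prod_{i,j}Coh_{w_{ij}})$. For $c\in\Lambda_w$, the PBW element $\bb_{c,w}$ of \cite{SY} is the product of a split, the class $c$, a sequence of crossings and a merge (see Section~\ref{sec:defPBW}).

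\begin{thmx}[Theorem \ref{thm:PBW}]\label{thmA}
For all $\ua,\ua'$ and $k\in\Z$, the map
\[
\prod_{w\in W(\ua,\ua')}\Lambda_w^{2d_w-k}\longrightarrow\HH_k(Z_{\ua,\ua'}),\qquad (c_w)_w\longmapsto\sum_w\bb_{c_w,w},
\]
is well defined and is an isomorphism of topological $\kk$-modules.
\end{thmx}

Even for $X=\P^1$ and $\kk=\Q$, this says more than linear independence and density. For instance, the vectors $e_0,\ e_1-e_0,\ e_2-e_1,\dots$ of $\Q^{\mathbb N}$ have these two properties, yet their sum is zero. It is the existence of an expansion for \emph{every} element that we use to prove our second result.

\begin{thmx}[Theorem \ref{thm:faithful}]\label{thmB}
The representation $P_\alpha$ of $A_\alpha$ is faithful. More precisely, an element of $\HH_*(Z_{\ua,\ua'})$ is determined by its action on the subring generated by the Chern classes of the complexes $R\Gamma(X,(G_j/G_{j-1})(n))$, where $G_\bullet$ is the universal flag of type $\ua'$ and $n\in\Z$.
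\end{thmx}

Both theorems concern a single block, so they apply to $\sR_\alpha$ as well.

\begin{cor}[Corollaries \ref{cor:closure} and \ref{cor:center}]
The graded center of $A_\alpha$ is $\HH^*(Coh_\alpha)$. Over a field, $A_\alpha$ is, in each block and each degree, the closure under pointwise convergence of the algebra of operators on $P_\alpha$ generated by splits, merges and cup products.
\end{cor}

The proof of the basis theorem in \cite{SY} relies on purity statements, which are obtained from the splitting of vector bundles on $\P^1$. Our proofs use neither purity nor splitting. The difficulty is that an infinite series need not have a leading term: its leading term over a quasi-compact open substack may change as that substack grows. We localize with respect to the torus which rescales the factors of the first flag. This attaches to each element $a$ a family of coefficients $\lambda_w(a)$, defined on the whole stack, from which the leading term over any open substack can be read off. A second localization shows that the action of $a$ on $P_\alpha$ determines these coefficients.

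The cells, the open exhaustion and the PBW elements are those of \cite{SY}. Torus localization is the usual tool for proving faithfulness \cite{VV,Prz,MM}, and our use of Euler classes goes back to Atiyah and Bott \cite{AB}. The decomposition of the fixed loci is the one behind Lusztig's restriction formula \cite{Lus}. Localization along the direct sum map was applied to cohomological Hall algebras of curves by Latyntsev \cite{Lat}. We do not obtain a presentation of $A_\alpha$ by generators and relations.

\subsection{Organization of paper}
Section~\ref{sec:prelim} fixes the conventions. Section~\ref{sec:steinberg} introduces the Steinberg stacks, their cells and the algebras. The coefficients $\lambda_w$ are constructed in Section~\ref{sec:loc}. Theorem~\ref{thmA} is proved in Section~\ref{sec:PBW}, and Theorem~\ref{thmB} and its consequences in Section~\ref{sec:faithful}.

\section{Preliminaries}\label{sec:prelim}

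We collect here the standard facts that will be needed about homology, stacks of sheaves and torus actions.

\subsection{Stacks and Borel--Moore homology}
All (co)homology groups have coefficients in $\kk$. Our stacks are locally of finite type over $\C$. Their quasi-compact open substacks are quotients of quasi-projective schemes by linearized actions of products of general linear groups. For such quotients, $\HH^*$ and $\HH_*$ denote equivariant cohomology and Borel--Moore homology \cite{EG}. In general, $\HH^k$ and $\HH_k$ are the inverse limits of these groups over the quasi-compact open substacks, as in \cite{SY}. We give $\HH_k$ the limit topology, each term being discrete, and put $\HH_*=\bigoplus_k\HH_k$. On a smooth stack we identify $\HH^*$ with $\HH_*$ by Poincar\'e duality. Koszul signs play no role and are omitted.

Let $t:\mathcal B\to\mathcal X$ be a morphism of smooth stacks and let $\mathcal Y\to\mathcal X$ be representable. There is a refined pull-back
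\[
t^!:\HH_*(\mathcal Y)\to\HH_*(\mathcal B\times_{\mathcal X}\mathcal Y),
\]
see \cite{Ful,FM}. It is functorial in $t$, and it commutes with proper push-forward, open restriction and cap product. It is the ordinary pull-back if $t$ is smooth or if $\mathcal Y=\mathcal X$. If $t$ is a closed embedding and $\mathcal Y$ maps into $\mathcal B$, it is multiplication by the Euler class of the normal bundle.

We call \emph{affine tower} a composition of torsors under vector bundle stacks. Such a morphism is smooth, surjective and quasi-compact. It induces an isomorphism in cohomology after any base change.

\subsection{Stacks of coherent sheaves}
Let $g_X$ be the genus of $X$. Fix $x_0\in X$ and write $F(n)=F\otimes\sO(nx_0)$. The class of a coherent sheaf is $[F]=(\mathrm{rk}\,F,\deg F)\in\Z^2$. We order $\Z^2$ lexicographically, so that $[F]\geq0$ with equality only for $F=0$. This is the order of Hilbert polynomials. The Euler form is
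\[
\langle(r,d),(r',d')\rangle=(1-g_X)rr'+rd'-r'd .
\]

The stack $Coh_\alpha$ of sheaves of class $\alpha\geq0$ is smooth and irreducible, of dimension $-\langle\alpha,\alpha\rangle$. Its Harder--Narasimhan strata are quasi-compact. The stratum whose factors have classes $(r_i,d_i)$, listed by decreasing slope, has codimension $\sum_{i<j}((g_X-1)r_ir_j+r_jd_i-r_id_j)$. Only finitely many strata have codimension below a given bound. Hence $Coh_\alpha$ has quasi-compact open substacks with complement of arbitrarily large codimension.

Let $\Seq(\alpha)$ be the set of sequences $\ua=(\alpha_1,\dots,\alpha_s)$ of positive classes with sum $\alpha$. In auxiliary sequences we allow zero entries; deleting them does not change the stacks below. Let $\tC_\ua$ be the stack of flags $0=F_0\subset\dots\subset F_s=F$ with $[F_i/F_{i-1}]=\alpha_i$. The forgetful map $\pi_\ua:\tC_\ua\to Coh_\alpha$ is representable and proper. Taking the factors defines an affine tower
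\[
q:\tC_\ua\to\sM_\ua:=\prod_iCoh_{\alpha_i},
\]
so that $\tC_\ua$ is smooth, with
\begin{equation}\label{eq:dimflag}
\dim\tC_\ua=-\sum_{i\leq i'}\langle\alpha_{i'},\alpha_i\rangle .
\end{equation}
We put $P_\ua=\HH^*(\tC_\ua)=\HH^*(\sM_\ua)$. Let $\TT_\ua\subset P_\ua$ be the $\kk$-subalgebra generated by the Chern classes of the perfect complexes $R\Gamma(X,(F_i/F_{i-1})(n))$, for all $i$ and all $n\in\Z$.

\subsection{Torus localization}
Let $T=(\C^*)^s$, with coordinate characters $\chi_i$. Put $z_i=c_1(\chi_i)$ and $D=\prod_{i<i'}(z_i-z_{i'})$. For a $\kk$-module $M$ we write
\[
M\lz=M[z_1,\dots,z_s][D^{-1}].
\]
This functor is exact. Since the leading monomial of $D$ has coefficient $1$, the maps $M\to M[z]\to M\lz$ are injective.

Call a quasi-projective $T$-scheme \emph{admissible} if the stabilizer of each non-fixed point lies in the kernel of some $\chi_i/\chi_{i'}$ with $i\neq i'$. Suppose that the $\chi_i$ restrict to distinct characters of a subgroup $\Gamma\subset T$. Then every $\Gamma$-stable subobject of a graded sheaf or vector space $\bigoplus_iE_i\otimes\chi_i$ is graded. All the $T$-schemes below parametrize such subobjects, so they are admissible.

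\begin{lemma}\label{lem:loc}
Let $Q$ be admissible and let $\iota:Q^T\to Q$ be the inclusion.
\begin{enumerate}
\item[(i)] The map $\iota_*:\HH_*(Q^T)\lz\to\HH^T_*(Q)[D^{-1}]$ is an isomorphism.
\item[(ii)] Suppose that $Q$ is smooth. The Euler class $e$ of the normal bundle of $Q^T$ is a unit of $\HH^*(Q^T)\lz$, and $[Q]=\iota_*(e^{-1})$. The restriction $\iota^*:\HH_T^*(Q)[D^{-1}]\to\HH^*(Q^T)\lz$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Stratify $Q\setminus Q^T$ by finitely many pieces with constant stabilizer. If the stabilizer $\Gamma$ of a piece lies in $\ker(\chi_i/\chi_{i'})$, then $z_i-z_{i'}$ is pulled back from the quotient of this piece by the free action of $T/\Gamma$. It therefore acts nilpotently, and (i) follows from the long exact sequence. For (ii), write $[Q]=\iota_*u$ and use that $\iota^*\iota_*$ is multiplication by $e$.
\end{proof}

\section{Steinberg stacks and Schur algebras}\label{sec:steinberg}

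In this section we set up, for the curve $X$, the objects that \cite{SY} considers for $\P^1$. Fix $\ua,\ua'\in\Seq(\alpha)$, of lengths $s$ and $l$, and write $Z=Z_{\ua,\ua'}$ and $\sM=\sM_\ua$. A point of $Z$ is a sheaf $F$ with flags $F_\bullet$ and $G_\bullet$ of types $\ua$ and $\ua'$. The projections $p:Z\to\tC_\ua$ and $p':Z\to\tC_{\ua'}$ are proper.

\subsection{The cell partition}
Let $W=W(\ua,\ua')$ be the set of $s\times l$ matrices with entries $w_{ij}\geq0$ in $\Z^2$, row sums $\alpha_i$ and column sums $\alpha'_j$. Put $I_{ij}=[1,i]\times[1,j]$ and $I=I_{sl}$, and denote by $\preceq$ the product order on $I$. For $J\subset I$ let $w(J)=\sum_{x\in J}w_x$. We partially order $W$ by
\[
w'\leq w\iff w'(I_{ij})\geq w(I_{ij})\ \text{ for all }i,j .
\]
At a point of $Z$, set
\[
F_{ij}=F_i\cap G_j,\qquad E_{ij}=F_{ij}/(F_{i-1,j}+F_{i,j-1}),\qquad N_{ij}=F/(F_i+G_j).
\]
The \emph{type} of the point is the matrix $w=([E_{ij}])$. Equivalently, $[F_{ij}]=w(I_{ij})$ for all $i,j$. Note that
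\begin{equation}\label{eq:N}
[N_{ij}]=[F]-[F_i]-[G_j]+[F_{ij}].
\end{equation}
The sheaves $N_{ij}$ commute with base change. We define the cell $Z(w)$ as the stratum of their common flattening stratification whose points have type $w$. The cells are locally closed and form a locally finite partition of $Z$. By semicontinuity of the Hilbert polynomial, $Z(\leq w)=\bigsqcup_{w'\leq w}Z(w')$ is closed and contains $Z(w)$ as an open substack.

Over $Z(w)$, the exact sequence
\[
0\to E_{ij}\to N_{i-1,j-1}\to N_{i,j-1}\oplus N_{i-1,j}\to N_{ij}\to0
\]
shows that the $E_{ij}$ are flat. For a lower set $J$ of $(I,\preceq)$, put $F(J)=\sum_{x\in J}F_x$. Two chains generate a distributive lattice, so $F(J\cup\{x\})/F(J)=E_x$ whenever $J$ and $J\sqcup\{x\}$ are lower sets. Thus $F(J)$ is flat of class $w(J)$, with flat quotient.

Consider the smooth stack and the proper morphism
\[
\sN_w=\prod_i\tC_{(w_{i1},\dots,w_{il})},\qquad \pi_w:\sN_w\to\sM .
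\]
The flags induced by $G_\bullet$ on the sheaves $F_i/F_{i-1}$ define a morphism $f_w:Z(w)\to\sN_w$ over $\sM$.

\begin{lemma}\label{lem:cell}
The morphism $f_w$ is an affine tower. In particular $Z(w)$ is smooth, of dimension $d_w=-\sum_{x\preceq y}\langle w_y,w_x\rangle$.
\end{lemma}

\begin{proof}
Let $\bar F_{i\bullet}$ be the $i$th flag of a family of points of $\sN_w$. To lift the family to $Z(w)$, we construct the sheaves $F_{ij}$ one at a time, row by row. The sheaf $F_{ij}$ is an extension of $\bar F_{ij}$ by $F_{i-1,j}$. Its restriction to $\bar F_{i,j-1}$ is prescribed: it is the push-out of $F_{i,j-1}$ along $F_{i-1,j-1}\to F_{i-1,j}$. Since $\mathrm{Ext}^2$ vanishes on $X$, the choices form a torsor under the vector bundle stack of extensions of $E_{ij}$ by $F_{i-1,j}$. This stack has rank $-\langle w_{ij},w(I_{i-1,j})\rangle$. Adding these ranks to $\dim\sN_w$ gives $d_w$.
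\end{proof}

Let $\ub(w)=(w_{11},\dots,w_{1l},w_{21},\dots,w_{sl})$ be the row reading of $w$. Then $\tC_{\ub(w)}=\tC_\ua\times_\sM\sN_w$, and we may identify
\[
\Lambda_w=\HH^*(\sN_w)=\HH^*(Z(w))=P_{\ub(w)} .
\]
We write $\TT_w=\TT_{\ub(w)}\subset\Lambda_w$.

\subsection{The open exhaustion}
From now on, $U$ denotes a quasi-compact open substack of $\sM$. We write $Z^U$, $Z^U(w)$ and $\sN^U_w$ for its preimages, and $x|_U$ for the restriction of a class $x$ to the preimage of $U$. By Lemma~\ref{lem:cell} we have $\HH_*(Z^U(w))\cong\HH^*(\sN^U_w)$.

\begin{lemma}\label{lem:exh}
\begin{enumerate}
\item[(i)] We have $\HH_k(Z)=\varprojlim_U\HH_k(Z^U)$, and each set $W^U=\{w\mid\sN_w^U\neq\varnothing\}$ is finite.
\item[(ii)] Given $w$ and $k$, the maps $\HH^k(\sN_w)\to\HH^k(\sN^U_w)$ and $\HH^k(\sM)\to\HH^k(U)$ are isomorphisms for all large enough $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
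The morphism $qp:Z\to\sM$ is quasi-compact, so the $Z^U$ form a quasi-compact open exhaustion of $Z$. Each $Z^U$ meets finitely many cells, and $f_w$ is surjective. This proves (i). The smooth stack $\sN_w$ is an affine tower over $\prod Coh_{w_{ij}}$, so it has a quasi-compact open substack with complement of codimension greater than $k$. This substack lies in $\sN_w^U$ for large $U$. The same argument applies to $\sM$.
\end{proof}

\subsection{The algebras and the polynomial representation}
Put $A_{\ua,\ua'}=\HH_*(Z_{\ua,\ua'})$. The convolution product $*$ of \cite{CG} is defined over each quasi-compact open substack of $Coh_\alpha$ and passes to the limit. It makes $A_\alpha=\bigoplus A_{\ua,\ua'}$ an associative algebra. This algebra acts on $P_\alpha=\bigoplus P_\ua=\bigoplus A_{\ua,(\alpha)}$ by
\[
a\cdot f=p_*(a\cap p'^*f)\in P_\ua\qquad(a\in A_{\ua,\ua'},\ f\in P_{\ua'}).
\]
The diagonal embeds $P_\ua$ in $A_{\ua,\ua}$, where it acts by cup product.

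If $\ub$ refines $\ua$, there is a proper forgetful map $m:\tC_\ub\to\tC_\ua$. Its graph is a closed cell in $Z_{\ua,\ub}$ and in $Z_{\ub,\ua}$. Following \cite{SY}, we call the corresponding fundamental classes the \emph{split} $S_{\ua,\ub}\in A_{\ua,\ub}$ and the \emph{merge} $M_{\ub,\ua}\in A_{\ub,\ua}$. Left convolution by $S_{\ua,\ub}$ is push-forward along $m$, and left convolution by $M_{\ub,\ua}$ is $m^!$. For $\ub=\ub(w)$, the map $m_*:P_{\ub(w)}\to P_\ua$ is identified with $\pi_{w*}$ by base change.

\section{Localization of the Schur algebra}\label{sec:loc}

We now construct the coefficients $\lambda_w(a)$ and prove their two basic properties, Propositions~\ref{prop:lead} and~\ref{prop:sep}. We keep $\ua,\ua'$ fixed and let $T=(\C^*)^s$.

\subsection{Charts and coefficients}
A \emph{chart} of $\sM$, or of $U$, is a smooth morphism to it from a quasi-projective scheme $B$. It is given by flat families $E_1,\dots,E_s$ on $B\times X$. Let $T$ act trivially on $B$. The sheaf $\bigoplus_iE_i\otimes\chi_i$, with the flag of partial sums, defines a morphism
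\[
t_B:[B/T]\to\tC_\ua .
\]
The base change of $Z$ along $t_B$ is $[Q_B/T]$, where $Q_B$ is the projective $B$-scheme of flags $G_\bullet$ of type $\ua'$ in $\bigoplus E_i$. The fixed points are the graded flags, so that
\[
Q_B^T=\bigsqcup_wQ_{B,w},\qquad Q_{B,w}=B\times_\sM\sN_w .
\]
This is a finite union of smooth schemes, and $Q_{B,w}$ maps into the cell $Z(w)$. For $a\in\HH_*(Z)$, Lemma~\ref{lem:loc} defines classes $\lambda_{B,w}(a)$ by
\begin{equation}\label{eq:deflambda}
t_B^!a=\sum_w\iota_*\lambda_{B,w}(a),\qquad\lambda_{B,w}(a)\in\HH^*(Q_{B,w})\lz .
\end{equation}
They are compatible with pull-back along smooth morphisms of charts. If $B$ is a chart of $U$, they depend only on $a|_U$.

For a smooth stack $\sN$, consider the ring $\hH(\sN)=\prod_k\HH^k(\sN)\lz$. The \emph{component of degree $k$} of an element of $\hH(\sN)$ means its $k$th factor; the variables $z_i$ are not counted.

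\begin{lemma}\label{lem:glue}
Let $\mathcal U$ be $U$ or $\sM$, and let $\sN$ be $\mathcal U$ or its preimage in $\sN_w$. A family of classes in $\HH^*(B\times_{\mathcal U}\sN)\lz$, indexed by the charts $B$ of $\mathcal U$ and compatible with smooth morphisms of charts, comes from a unique element of $\hH(\sN)$.
\end{lemma}

\begin{proof}
Write $U=[V/G]$. Given $k$, choose an open subset $V^\circ$ of a representation of $G$, with free action and with complement of codimension greater than $k$, and form the chart $B_k=(V\times V^\circ)/G$ as in \cite{EG}. It is open in a vector bundle over $U$, and its complement has codimension greater than $k$ in each fibre. So base change along $B_k\to U$ does not change the group $\HH^k$ of a smooth stack over $U$. Applying this to $\sN$ defines the component of degree $k$. Applying it to $B\times_U\sN$, and using the chart $B\times_UB_k$, shows that this component has the required restriction to every $B$. The case $\mathcal U=\sM$ follows by Lemma~\ref{lem:exh}(ii).
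\end{proof}

Hence \eqref{eq:deflambda} defines linear maps
\[
\lambda_w:\HH_*(Z)\to\hH(\sN_w),
\]
and $\lambda_w(a)|_U$ depends only on $a|_U$.

Rescaling the $s$ factors defines a morphism $\sN_w^U\times[\mathrm{pt}/T]\to\sN_w^U$. Let $\theta:\HH^*(\sN^U_w)\to\HH^*(\sN^U_w)[z]$ be the pull-back, and define $\theta$ on $\HH^*(\sN_w)$ in the same way. Setting $z=0$ gives the identity. Therefore
\begin{equation}\label{eq:theta}
\theta(c)\in c+\HH^{<k}(\sN_w^U)[z]\qquad\text{for }c\in\HH^k(\sN_w^U),
\end{equation}
and $\theta$ is injective. If $B$ is a chart of $U$, the pull-back of $f_w^*c$ to $[Q_{B,w}/T]$ is the restriction of $\theta(c)$ to $Q_{B,w}$.

\subsection{Leading terms}
The next lemma is stated for a coarsening of $\ua$, since we will need this in Section~\ref{sec:faithful}. Suppose that $\ua$ refines $\ug$, with forgetful map $m:\tC_\ua\to\tC_\ug$, and let $v\in W(\ug,\ua')$. Let $Q_B(v)\subset Q_B$ be the preimage of the cell $Z_{\ug,\ua'}(v)$. Its fixed locus is the union of those $Q_{B,w}$ for which $w$ gives $v$ when its rows are added according to $\ug$.

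\begin{lemma}\label{lem:unit}
In $\HH_*^T(Q_B(v))[D^{-1}]$ we have $(mt_B)^![Z_{\ug,\ua'}(v)]=\iota_*\epsilon_B$, where $\epsilon_B$ is a unit of $\HH^*(Q_B(v)^T)\lz$.
\end{lemma}

\begin{proof}
The class $\epsilon_B$ exists by Lemma~\ref{lem:loc}(i), and it is compatible with smooth morphisms of charts. It is a unit if and only if its component of degree $0$ is one, and this can be checked after a smooth surjective base change. So it suffices to treat a family of charts covering $\sM$.

For $n\gg0$, choose vector spaces $K_i$ whose dimensions are the Euler characteristics of the classes $\alpha_i(n)$. Let $V_i$ be the scheme of quotients $K_i\otimes\sO(-n)\to E_i$ of class $\alpha_i$ with $H^1(E_i(n))=0$ and $K_i\cong H^0(E_i(n))$. It is a $GL(K_i)$-torsor over an open substack of $Coh_{\alpha_i}$. As $n$ grows, the charts $B=\prod V_i$ cover $\sM$.

Define $V$ in the same way from the class $\alpha$ and the $T$-module $\bigoplus K_i\otimes\chi_i$, and put $V'=V\times_{Coh_\alpha}\tC_\ug$. The morphism $[V'/T]\to\tC_\ug$ is smooth. Taking direct sums embeds $B$ as an open and closed part of $V'^T$, and the resulting map $[B/T]\to\tC_\ug$ is $mt_B$. Remove the rest of $V'^T$ from $V'$, and let $i:B=V'^T\to V'$ be the inclusion.

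The scheme $Y=V'\times_{\tC_\ug}Z_{\ug,\ua'}(v)$ is smooth by Lemma~\ref{lem:cell}. Its fibre over $B$ is $Q_B(v)$, so $Y^T=Q_B(v)^T$. The class to be computed is $i^![Y]$. Let $e_Y$ and $e_{V'}$ be the Euler classes of the normal bundles of $Y^T\subset Y$ and $B\subset V'$. By Lemma~\ref{lem:loc}(ii), both are units and $[Y]=\iota_*(e_Y^{-1})$. Since $Y^T$ maps into $B$, we get $\epsilon_B=e_{V'}e_Y^{-1}$.
\end{proof}

Take $\ug=\ua$ and $v=w$. By Lemma~\ref{lem:glue}, the classes $\epsilon_B$ and their inverses glue, and we obtain a unit $\epsilon_w\in\hH(\sN_w)$.

\begin{proposition}\label{prop:lead}
Let $a\in\HH_*(Z)$ and let $C\subset Z^U$ be a closed union of cells. Suppose that $a|_U$ is the push-forward of a class $b\in\HH_*(C)$.
\begin{enumerate}
\item[(i)] If $Z^U(w)$ is disjoint from $C$, then $\lambda_w(a)|_U=0$.
\item[(ii)] If $Z^U(w)$ is an open substack of $C$ and $b$ restricts on it to $c\in\HH^*(\sN_w^U)$, then
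\[
\lambda_w(a)|_U=\epsilon_w|_U\cdot\theta(c).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B$ be a chart of $U$ and let $Q_C\subset Q_B$ be the preimage of $C$. Then $t_B^!a$ is the push-forward of $t_B^!b$, which we may localize on $Q_C$. The fixed locus of $Q_C$ is the union of the $Q_{B,w'}$ with $Z^U(w')\subset C$. This gives (i). In case (ii), the term at $Q_{B,w}$ can be computed after restriction to the open subset $Q_B(w)\subset Q_C$. There $t_B^!b$ equals
\[
f_w^*c\cap t_B^![Z(w)]=\iota_*(\epsilon_B\,\theta(c)).
\]
We conclude by the uniqueness in Lemma~\ref{lem:glue}.
\end{proof}

\subsection{Separation of the cells}
The push-forward $\pi_{w*}$ shifts degrees by a constant, so it extends to a map $\hH(\sN_w)\to\hH(\sM)$.

\begin{proposition}\label{prop:sep}
Let $a\in A_{\ua,\ua'}$ and suppose that $a\cdot f=0$ for all $f\in\TT_{\ua'}$. Then $\pi_{w*}(\lambda_w(a)\,g)=0$ for all $w\in W$ and all $g\in\TT_w$.
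\end{proposition}

\begin{proof}
By Lemma~\ref{lem:glue} and base change, it is enough to prove this on a chart $B$ with $Q_B\neq\varnothing$. For $f\in P_{\ua'}$, formula \eqref{eq:deflambda} gives
\[
t_B^*(a\cdot f)=\sum_w\pi_{w*}\bigl(\lambda_{B,w}(a)\,f|_{[Q_{B,w}/T]}\bigr)\quad\text{in }\HH^*(B)\lz .
\]
Let $\mathcal A\subset\HH^*(Q_B^T)\lz$ be the $\HH^*(B)\lz$-submodule generated by the equivariant restrictions of the elements of $\TT_{\ua'}$. By the hypothesis and the projection formula,
\[
\sum_w\pi_{w*}(\lambda_{B,w}(a)\,h)=0\qquad\text{for all }h\in\mathcal A .
\]
It remains to show that, for $g\in\TT_w$, the class equal to $g$ on $Q_{B,w}$ and to zero on the other $Q_{B,w'}$ lies in $\mathcal A$.

Choose $n$ so large that, for $n'\in\{n,n+1\}$, the sheaves $E_i(n')$ and $(G_j/G_{j-1})(n')$ have no $H^1$ at any point of $B$ and of $Q_B$ respectively. Then $\Gamma(G_\bullet(n'))$ is a flag of subbundles in the pull-back of $\bigoplus_i\Gamma(E_i(n'))\otimes\chi_i$. We get an equivariant map $Q_B\to\Phi$, where $\Phi$ is the fibre product over $B$ of the two corresponding flag bundles.

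The $\HH^*_T(B)$-algebra $\HH_T^*(\Phi)$ is generated by the Chern classes of the tautological subquotients, whose pull-backs to $Q_B$ come from $\TT_{\ua'}$. So $\mathcal A$ contains the pull-back of $\HH^*_T(\Phi)[D^{-1}]$. By Lemma~\ref{lem:loc}(ii), it contains the pull-back of all of $\HH^*(\Phi^T)$.

Now $\Phi^T$ is a disjoint union of fibre products of flag bundles of the $\Gamma(E_i(n'))$, indexed by the ranks of their subquotients. On $Q_{B,w}$ these subquotients are the bundles $\Gamma(E_{ij}(n'))$. Their ranks for $n'=n,n+1$ determine the classes $w_{ij}$, so distinct $Q_{B,w}$ map to distinct pieces of $\Phi^T$. Hence $\mathcal A$ contains the extension by zero from $Q_{B,w}$ of every polynomial in the Chern classes of these bundles.

Finally, the class of $R\Gamma(E_{ij}(n'))$ in $K_0(Q_{B,w})$ is an affine function of $n'\in\Z$, since $[\sO(n'x_0)]=[\sO]+n'[\sO_{x_0}]$ in $K_0(X)$. So these polynomials include the restrictions of all elements of $\TT_w$.
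\end{proof}

\section{PBW bases}\label{sec:PBW}

This section is devoted to Theorem~\ref{thmA}. We first determine the support and the leading term of a PBW element. For $\P^1$ and $\kk=\Q$ this is done in \cite[Propositions 4.2 and 4.5]{SY}; we give a proof valid for all $X$ and $\kk$.

\subsection{Definition}\label{sec:defPBW}
Fix $w\in W$. Let $<_0$ and $<_L$ be the total orders on $I$ given by reading along rows and along columns. They disagree exactly on the pairs which are incomparable for $\preceq$. Choose a reduced word joining them. This is a sequence of total orders $<_0,\dots,<_L$ in which $<_h$ is obtained by exchanging two adjacent elements $x_h<_{h-1}y_h$, and no pair is exchanged twice. Every $<_h$ refines $\preceq$, and
\begin{equation}\label{eq:reduced}
x_h<_{h'}y_h\quad\text{for all }h'<h .
\end{equation}
Let $\ub_h$ be the list of the entries of $w$ in the order $<_h$, so that $\ub_0=\ub(w)$. Let $\ug_h$ be obtained from $\ub_h$ by adding the entries at $x_h$ and $y_h$. The $h$th \emph{crossing} is $C_h=M_{\ub_{h-1},\ug_h}*S_{\ug_h,\ub_h}$. For $c\in\Lambda_w$ we set
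\[
\bb_{c,w}=S_{\ua,\ub_0}*c*C_1*\dots*C_L*M_{\ub_L,\ua'}\in A_{\ua,\ua'} .
\]

\subsection{The projection map}
Consider the stack
\[
\sS=\tC_{\ub_0}\times_{\tC_{\ug_1}}\tC_{\ub_1}\times_{\tC_{\ug_2}}\dots\times_{\tC_{\ug_L}}\tC_{\ub_L}.
\]
A point of $\sS$ is a sheaf $F$ with subsheaves $K^h_J$ of class $w(J)$, one for each $h$ and each initial segment $J$ of $<_h$. They increase with $J$, and $K^h_J=K^{h-1}_J$ whenever $J$ is initial for both orders. Setting $F_i=K^0_{I_{il}}$ and $G_j=K^L_{I_{sj}}$ defines a proper morphism $\Pi:\sS\to Z$.

Let $[\sS]^{\rm vir}$ be the refined pull-back of the fundamental class of $\prod_h\tC_{\ub_h}$ along the diagonal of $\prod_h\tC_{\ug_h}$. By the description of splits and merges and by base change,
\begin{equation}\label{eq:bS}
\bb_{c,w}=\Pi_*(c\cap[\sS]^{\rm vir}),
\end{equation}
where $c$ is pulled back along $\sS\to\tC_{\ub_0}\to\sN_w$. By \eqref{eq:dimflag} we have $\dim\tC_{\ub_h}-\dim\tC_{\ug_h}=\langle w_{y_h},w_{x_h}\rangle$. So the expected dimension of $\sS$ is
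\begin{equation}\label{eq:vdim}
-\sum_{x\leq_0y}\langle w_y,w_x\rangle+\sum_{h=1}^L\langle w_{y_h},w_{x_h}\rangle=d_w .
\end{equation}

\begin{lemma}\label{lem:wiring}
At any point of $\sS$, and for any choice of initial segments $J_h$ of $<_h$, we have
\[
\Bigl[\bigcap_hK^h_{J_h}\Bigr]\geq w\Bigl(\bigcap_hJ_h\Bigr).
\]
\end{lemma}

\begin{proof}
We prove the inequality for the intersections over $h\leq r$, by induction on $r$. For $r=0$ it is an equality. Let $r>0$, and put $K=\bigcap_{h<r}K^h_{J_h}$ and $J=\bigcap_{h<r}J_h$. If $J'$ is initial for $<_{r-1}$, the induction hypothesis with $J_{r-1}\cap J'$ in place of $J_{r-1}$ gives
\[
[K\cap K^{r-1}_{J'}]\geq w(J\cap J').
\]
This settles the case where $J_r$ is initial for $<_{r-1}$. Otherwise $J_r=J_-\sqcup\{y_r\}$, where $J_-$ and $J_+=J_-\sqcup\{x_r,y_r\}$ are initial for both orders. If $y_r\notin J$, then
\[
[K\cap K^r_{J_r}]\geq[K\cap K^r_{J_-}]\geq w(J\cap J_-)=w(J\cap J_r).
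\]
If $y_r\in J$, then $x_r\in J$ by \eqref{eq:reduced}. As $K^r_{J_+}/K^r_{J_r}$ has class $w_{x_r}$, we get
\[
[K\cap K^r_{J_r}]\geq[K\cap K^r_{J_+}]-w_{x_r}\geq w(J\cap J_+)-w_{x_r}=w(J\cap J_r).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:b}
Let $c\in\Lambda_w$.
\begin{enumerate}
\item[(i)] The element $\bb_{c,w}$ is the push-forward of a class on $Z(\leq w)$ whose restriction to $Z(w)$ is $c$.
\item[(ii)] If $c|_U=0$, then $\bb_{c,w}|_U=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Statement (ii) follows from \eqref{eq:bS}, because $\Pi^{-1}(Z^U)$ maps into $\sN_w^U$.

We turn to (i). Lemma~\ref{lem:wiring} gives $[F_{ij}]\geq w(I_{ij})$, so the image of $\Pi$ lies in $Z(\leq w)$. The points of $\sS$ whose image has type $w$ thus form an open substack $\sS^\circ$. The formula $K^h_J=F(J)$ defines a section $\sigma:Z(w)\to\sS^\circ$ of $\Pi$, whose composite with $\sS\to\sN_w$ is $f_w$. We claim that $\sigma$ is an isomorphism. It is an immersion, so it suffices to show that every point of $\sS^\circ$ with values in a local Artinian $\C$-algebra $R$ comes from $Z(w)$.

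Let $\nu$ be the length of $R$, and regard sheaves on $X_R$ as sheaves on $X$. Any coherent sheaf $N$ on $X_R$ satisfies $[N]\leq\nu[N\otimes_R\C]$, with equality if and only if $N$ is flat over $R$. In particular, our $R$-point gives a $\C$-point of the stack $\sS$ attached to the matrix $\nu w$. Lemma~\ref{lem:wiring} for this matrix gives $[F_{ij}]\geq\nu w(I_{ij})$. The closed point has type $w$, so \eqref{eq:N} turns this into $[N_{ij}]\geq\nu[N_{ij}\otimes_R\C]$. Hence equality holds and the $N_{ij}$ are flat. This means that the pair $(F_\bullet,G_\bullet)$ is an $R$-point of $Z(w)$.

Now let $J$ be initial for $<_h$, and let $(i,j)\in J$. Then $I_{ij}\subset J$, and Lemma~\ref{lem:wiring} gives
\[
[F_i\cap K^h_J\cap G_j]\geq\nu w(I_{ij})=[F_{ij}].
\]
So $F_{ij}\subset K^h_J$, and therefore $F(J)\subset K^h_J$. Both sheaves have class $\nu w(J)$, so they are equal. This proves the claim.

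By Lemma~\ref{lem:cell} and \eqref{eq:vdim}, the stack $\sS^\circ$ is smooth of the expected dimension. Hence $[\sS]^{\rm vir}$ restricts to its fundamental class, and (i) follows from \eqref{eq:bS}.
\end{proof}

\subsection{Main theorem}
We give each $\Lambda_w^{2d_w-k}$ the discrete topology.

\begin{theorem}\label{thm:PBW}
Let $k\in\Z$. For any family of classes $c_w\in\Lambda_w^{2d_w-k}$, the series $a=\sum_w\bb_{c_w,w}$ converges in $\HH_k(Z)$. For each $U$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $c_w|_U=0$ for all $w$;
\item[(b)] $a|_U=0$;
\item[(c)] $\lambda_w(a)|_U=0$ for all $w$.
\end{enumerate}
The resulting map $\prod_w\Lambda_w^{2d_w-k}\to\HH_k(Z)$ is an isomorphism of topological $\kk$-modules.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:b}(ii), only the terms with $w$ in the finite set $W^U$ have a nonzero restriction to $Z^U$. So the series converges. The same proposition gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear.

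Suppose that (a) fails, and let $w$ be maximal in the finite set $\{w'\mid c_{w'}|_U\neq0\}$. For any other $w'$ in this set, $Z(w)$ is disjoint from $Z(\leq w')$. Propositions~\ref{prop:lead} and~\ref{prop:b} then give
\[
\lambda_w(a)|_U=\epsilon_w|_U\cdot\theta(c_w|_U)\neq0 .
\]
So (c) fails, and the three conditions are equivalent. By Lemma~\ref{lem:exh}, the submodules defined by (a) form a basis of neighbourhoods of zero for the product topology. Our map is therefore a homeomorphism onto its image.

It remains to prove surjectivity. Fix $U$, and number the elements $w_1,\dots,w_e$ of $W^U$ so that $w_i<w_j$ implies $i<j$. Then $C^{(j)}=\bigcup_{i\leq j}Z^U(w_i)$ is closed in $Z^U$, and $Z^U(w_j)$ is open in it. We prove the following by induction on $j$:
\begin{quote}
if $a\in\HH_k(Z)$ and $a|_U$ comes from $\HH_k(C^{(j)})$, then $a|_U$ is the restriction of a finite sum of PBW elements.
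\end{quote}
This is trivial for $j=0$. Let $j>0$ and $w=w_j$. Choose a preimage of $a|_U$ in $\HH_k(C^{(j)})$, and let $c\in\HH^{2d_w-k}(\sN^U_w)$ be its restriction to the open cell. By Proposition~\ref{prop:lead},
\[
\theta(c)=\bigl(\epsilon_w^{-1}\lambda_w(a)\bigr)\big|_U ,
\]
and the class in parentheses is defined on all of $\sN_w$. Let $\Lambda'$ be the image of $\Lambda_w^{2d_w-k}$ in $\HH^{2d_w-k}(\sN_w^U)$. Taking components of degree $2d_w-k$ and using \eqref{eq:theta}, we find that $c\in\Lambda'\lz$. The quotient $M=\HH^{2d_w-k}(\sN_w^U)/\Lambda'$ embeds in $M\lz$, so $c\in\Lambda'$. Choose a lift $\tilde c\in\Lambda_w^{2d_w-k}$. By Proposition~\ref{prop:b}(i) and the long exact sequence, $(a-\bb_{\tilde c,w})|_U$ comes from $\HH_k(C^{(j-1)})$. This completes the induction.

Now let $a\in\HH_k(Z)$ be arbitrary. Taking $j=e$, we find for each $U$ classes $c_w^U$ with $a|_U=\sum_w\bb_{c_w^U,w}|_U$. If $U\subset U'$, the implication (b)$\Rightarrow$(a) shows that $c_w^{U'}|_U=c_w^U|_U$. So the classes $c_w^U|_U$ define an element $c_w\in\Lambda_w^{2d_w-k}$. By (a)$\Rightarrow$(b), the elements $a$ and $\sum_w\bb_{c_w,w}$ have the same restriction to every $Z^U$, and hence they are equal.
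\end{proof}

\section{The polynomial representation}\label{sec:faithful}

We now prove Theorem~\ref{thmB} and draw some consequences.

\subsection{Faithfulness}
The remaining ingredient is a weak form of Poincar\'e duality for the forgetful maps.

\begin{lemma}\label{lem:nondeg}
Let $\ub$ refine $\ua$, with forgetful map $m:\tC_\ub\to\tC_\ua$, and let $x\in P_\ub$. If $m_*(xg)=0$ for all $g\in\TT_\ub$, then $x=0$.
\end{lemma}

\begin{proof}
Delete the zero entries of $\ub$. We apply Section~\ref{sec:loc} to the pair $(\ub,\ub)$ and to the element
\[
a=M_{\ub,\ua}*S_{\ua,\ub}*x\in A_{\ub,\ub}.
\]
For $g\in\TT_\ub$ we have $a\cdot g=m^*m_*(xg)=0$. Let $w_0\in W(\ub,\ub)$ be the diagonal matrix. Then $\sN_{w_0}=\sM_\ub$, and $\pi_{w_0}$ is the identity. Proposition~\ref{prop:sep}, with $g=1$, gives $\lambda_{w_0}(a)=0$.

On the other hand, let $Z_{\ua,\ub}(v)\cong\tC_\ub$ be the graph of $m$. Then $a$ is the push-forward of $m^!(x\cap[Z_{\ua,\ub}(v)])$. So for every chart $B$ of $\sM_\ub$, the class $t_B^!a$ is the push-forward of
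\[
x\cap(mt_B)^![Z_{\ua,\ub}(v)]\in\HH^T_*(Q_B(v)).
\]
The fixed locus of $Q_B(v)$ contains $Q_{B,w_0}=B$, and there $x$ restricts to $\theta(x)|_B$. By Lemma~\ref{lem:unit}, the class $\lambda_{B,w_0}(a)$ is a unit times $\theta(x)|_B$. Hence $\theta(x)$ vanishes on every chart, and $x=0$ by Lemma~\ref{lem:glue} and \eqref{eq:theta}.
\end{proof}

\begin{theorem}\label{thm:faithful}
Let $a\in A_{\ua,\ua'}$. If $a\cdot f=0$ for all $f\in\TT_{\ua'}$, then $a=0$. In particular, $P_\alpha$ is a faithful $A_\alpha$-module, and the sum of the $P_\ua$ over the sequences defining $\sR_\alpha$ is a faithful $\sR_\alpha$-module.
\end{theorem}

\begin{proof}
Since $\TT_{\ua'}$ is graded, we may assume that $a$ is homogeneous. Fix $w$, and let $y\in\Lambda_w^j\lz$ be a component of $\lambda_w(a)$. By Proposition~\ref{prop:sep}, we have $\pi_{w*}(yg)=0$ for every homogeneous $g\in\TT_w$. Multiply $y$ by a power of $D$ to make it a polynomial in $z$. Each coefficient $x\in\Lambda_w^j$ of this polynomial satisfies $\pi_{w*}(xg)=0$ for all $g\in\TT_w$. By Lemma~\ref{lem:nondeg} for $\ub=\ub(w)$, we get $x=0$.

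Thus $\lambda_w(a)=0$ for all $w$. By Theorem~\ref{thm:PBW}, the element $a$ is the sum of a PBW series, and the implication (c)$\Rightarrow$(b) gives $a=0$.
\end{proof}

\subsection{Consequences}
We give $\Hom_\kk(P_{\ua'},P_\ua)$ the topology of pointwise convergence, with $P_\ua$ discrete.

\begin{corollary}\label{cor:closure}
Let $\kk$ be a field. The action maps $\HH_k(Z_{\ua,\ua'})$ homeomorphically onto a closed subspace of $\Hom_\kk(P_{\ua'},P_\ua)$. This subspace is the closure of the span of those composites of push-forwards $m_*$, pull-backs $m^*$ and cup products which have the corresponding degree.
\end{corollary}

\begin{proof}
For fixed $f$, the class $a\cdot f$ is determined by its restriction to a large $U$ (Lemma~\ref{lem:exh}), and this restriction depends only on $a|_U$. So the action is continuous. By Theorem~\ref{thm:PBW}, the space $\HH_k(Z)$ is a product of finite-dimensional spaces, hence linearly compact. A continuous linear injection of such a space is a homeomorphism onto a closed subspace. The last assertion follows from Theorem~\ref{thm:PBW}.
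\end{proof}

Here $m_*$ is the product of the cohomological Hall algebra of $X$, for which an explicit rational formula is given in \cite{Lat}, and $m^*$ is the pull-back along the direct sum map. So these two operations and the cup product determine $A_\alpha$.

The algebra $A_\alpha$ has no unit, but it has an idempotent $1_\ua$ for each sequence. By its \emph{graded center} we mean the algebra spanned by the families $\zeta=(\zeta_\ua)$, with $\zeta_\ua\in A_{\ua,\ua}$ of a fixed cohomological degree, which commute with $A_\alpha$ in the graded sense.

\begin{corollary}\label{cor:center}
The map $h\mapsto(\pi_\ua^*h)_\ua$ identifies $\HH^*(Coh_\alpha)$ with the graded center of $A_\alpha$. If $\kk$ is a field of characteristic zero, then $\sR_\alpha$ is Morita equivalent to $A_\alpha$ and has the same graded center.
\end{corollary}

\begin{proof}
The family $(\pi_\ua^*h)$ is central, because the two pull-backs of $h$ to $Z_{\ua,\ua'}$ agree. Its component at the sequence $(\alpha)$ is $h$. Conversely, let $\zeta$ be central and put $h=\zeta_{(\alpha)}\in\HH^*(Coh_\alpha)$. Commutation with $f\in A_{\ua,(\alpha)}=P_\ua$ gives $\zeta_\ua\cdot f=\pi_\ua^*h\cdot f$. Hence $\zeta_\ua=\pi_\ua^*h$ by Theorem~\ref{thm:faithful}.

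Let $\kk$ be a field of characteristic zero, and let $\beta$ be a positive class. The sheaf at the geometric generic point of $Coh_\beta$ has a flag whose factors all have rank one, or all have class $(0,1)$. If $\ug$ is the type of this flag, then $\pi_\ug$ is surjective. Let $d$ be its relative dimension. For $n\gg0$, the line bundle $\mathcal L=\bigotimes_j\det R\Gamma((F/F_j)(n))$ is ample on a general fibre, so $\pi_{\ug*}(c_1(\mathcal L)^d)$ is a positive integer. Thus $1$ lies in the image of $\pi_{\ug*}$.

Applying this to each part of a sequence $\ua$, we obtain a refinement $\ub$ with $1_\ub\in\sR_\alpha$, and a class $f\in P_\ub$ with $m_*f=1$. Then $S_{\ua,\ub}*f*M_{\ub,\ua}$ acts as $1_\ua$, so it equals $1_\ua$. Hence the idempotents of $\sR_\alpha$ generate $A_\alpha$ as a two-sided ideal. This gives the Morita equivalence, and with it the equality of the centers.
\end{proof}

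\begin{remark}
Let $\kk$ be a field. Then $A_{\ua,\ua'}$ is the space of graded morphisms from $\pi_{\ua'*}\kk$ to $\pi_{\ua*}\kk$, and $P_\ua$ is the hypercohomology of $\pi_{\ua*}\kk$ \cite[Section 8.6]{CG}. So Theorem~\ref{thm:faithful} says that hypercohomology is a faithful functor on these Eisenstein complexes and their direct summands.

In positive rank, this functor to $\HH^*(Coh_\alpha)$-modules is not full. Take $\kk=\Q$, $\delta=(0,1)$ and $\ug=(\alpha-\delta,\delta)$. By Heinloth's theorem \cite{Hei}, the rings $\HH^*(Coh_\alpha)$ and $\HH^*(Coh_{\alpha-\delta})$ are free graded-commutative on the K\"unneth components of positive degree of the Chern character of the universal sheaf. Since the Chern character is additive, $P_\ug$ is a free module over $P_{(\alpha)}=\HH^*(Coh_\alpha)$, with basis any homogeneous basis of $\HH^*(Coh_\delta)$. The module maps $P_\ug\to P_{(\alpha)}$ of a given even degree therefore form an infinite-dimensional space. On the other hand, $A_{(\alpha),\ug}=\HH_*(\tC_\ug)$ is finite-dimensional in each degree.
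\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem{CG} N. Chriss and V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem{EG} D. Edidin and W. Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem{Ful} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{FM} W. Fulton and R. MacPherson, \emph{Categorical framework for the study of singular spaces}, Mem. Amer. Math. Soc. \textbf{31} (1981), no. 243.

\bibitem{Hei} J. Heinloth, \emph{Cohomology of the moduli stack of coherent sheaves on a curve}, in Geometry and arithmetic, Eur. Math. Soc., 2012.

\bibitem{KL} M. Khovanov and A. Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory \textbf{13} (2009), 309--347.

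\bibitem{Lat} A. Latyntsev, \emph{Cohomological Hall algebras and vertex algebras}, arXiv:2110.14356.

\bibitem{Lus} G. Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. \textbf{4} (1991), 365--421.

\bibitem{MM} R. Maksimau and A. Minets, \emph{KLR and Schur algebras for curves and semi-cuspidal representations}, arXiv:2010.01419.

\bibitem{Prz} T. Prze\'zdziecki, \emph{Quiver Schur algebras and cohomological Hall algebras}, arXiv:1907.03679.

\bibitem{Rou} R. Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem{SY} O. Schiffmann and F. Yang, \emph{KLR-Schur algebra of coherent sheaves on the projective line: Tilting and PBW bases}, arXiv:2603.01265.

\bibitem{SW} C. Stroppel and B. Webster, \emph{Quiver Schur algebras and $q$-Fock space}, arXiv:1110.1115.

\bibitem{VV} M. Varagnolo and E. Vasserot, \emph{Canonical bases and KLR-algebras}, J. Reine Angew. Math. \textbf{659} (2011), 67--100.

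\end{thebibliography}

\end{document}
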